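\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{graphicx}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\smatrix}[1]{\scalebox{0.7}{$\begin{pmatrix} #1 \end{pmatrix}$}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\vol}{vol}

\title{Measures on partial orders via Fubini's theorem}
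\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Snowden's classification of the measures on the class of finite posets, over an arbitrary field. A measure amounts to an integral on the generic poset for which Fubini's theorem holds. Evaluating one kind of double integral in both orders yields a small system of equations that is necessary and sufficient, and we solve it by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Measures on Fra\"iss\'e classes were defined by Harman and Snowden \cite{HS} as the input to a construction of tensor categories. For the class of finite posets, Snowden \cite{Sno} proved that they consist of a two-parameter family, eight one-parameter families, and fifteen further measures. His proof first bounds the possibilities, and then shows by separate and much longer arguments that each of them occurs. We give a short proof in which the bound and the existence come from the same calculation.

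\subsection{Background}

Fix a field $k$, and let $\fP$ be the class of finite posets. An \defn{embedding} is an isomorphism onto an induced subposet; we usually treat embeddings as inclusions. An \defn{amalgamation} of embeddings $P \to Q$ and $P \to P'$ is a poset $Q'$ together with embeddings of $Q$ and $P'$ that agree on $P$ and whose images cover $Q'$. The images may overlap outside $P$. A \defn{measure} on $\fP$ is a $k$-valued function $\nu$ on embeddings with the following properties:
\begin{enumerate}[(a)]
\item Isomorphisms have value 1.
\item $\nu(P \to R)=\nu(P \to Q)\,\nu(Q \to R)$ for every composite $P \to Q \to R$.
\item $\nu(P \to Q)=\sum_{Q'} \nu(P' \to Q')$ for all $P \to Q$ and $P \to P'$, where $Q'$ runs over their amalgamations up to isomorphism.
\end{enumerate}
Let $J_{p,q}$ consist of a point $\ast$, an antichain of size $p$ below it, and an antichain of size $q$ above it. Put $\nu_{p,q}=\nu(J_{p,q} \setminus \{\ast\} \to J_{p,q})$. The \defn{matrix} of $\nu$ is $(\nu_{p,q})_{0 \le p,q \le 2}$.

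\subsection{Main results}

Our goal is the following theorem, the main result of \cite{Sno}.

\begin{maintheorem}[Snowden] \label{thm:A}
A measure on $\fP$ is determined by its matrix. A $3 \times 3$ matrix belongs to a measure if and only if it or its transpose appears in Table~\ref{t:matrix}, for some $s,t \in k$.
\end{maintheorem}

\begin{table}[ht]
\caption{The matrices of measures, named as in \cite{Sno}. We abbreviate $\pm 1$ to $\pm$.}
\label{t:matrix}
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{cccccccc}
\toprule
& $\bbA(s,t)$ & $\bbB_1(t)$ & $\bbB_2(t)$ & $\bbB_3(t)$ & $\bbB_4(t)$ & $\bbB_5(t)$ \\[3pt]
& \smatrix{t & 0 & 0 \\ 0 & s & s \\ 0 & s & s} &
\smatrix{t & t & t \\ t & t & t \\ t & t & t} &
\smatrix{0 & t & t \\ 0 & t & t \\ 0 & t & t} &
\smatrix{t & 0 & 0 \\ 0 & - & 0 \\ 0 & - & 0} &
\smatrix{t & - & 0 \\ - & - & 0 \\ 0 & - & 0} &
\smatrix{t & - & 0 \\ - & - & 0 \\ 0 & 0 & +} \\[18pt]
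$\bbC_1$ & $\bbC_2$ & $\bbC_3$ & $\bbC_4$ & $\bbC_5$ & $\bbC_6$ & $\bbC_7$ & $\bbC_8$ \\[3pt]
\smatrix{0 & - & 0 \\ 0 & - & 0 \\ 0 & - & 0} &
\smatrix{- & - & 0 \\ - & - & 0 \\ - & - & 0} &
\smatrix{0 & 0 & 0 \\ - & - & 0 \\ - & - & 0} &
\smatrix{0 & 0 & + \\ - & - & 0 \\ 0 & - & 0} &
\smatrix{0 & 0 & + \\ - & - & 0 \\ - & - & 0} &
\smatrix{+ & 0 & + \\ 0 & - & 0 \\ 0 & - & 0} &
\smatrix{0 & - & 0 \\ 0 & - & 0 \\ + & 0 & +} &
\smatrix{+ & 0 & + \\ 0 & - & 0 \\ + & 0 & +} \\[12pt]
\bottomrule
\end{tabular}
\end{table}

We deduce it from a description of the measures by equations. For a matrix $N=(n_{p,q})_{0 \le p,q \le 2}$, put
\[
u_p=n_{p,1}-n_{p,2}, \qquad v_q=n_{1,q}-n_{2,q}.
\]

\begin{maintheorem} \label{thm:B}
Sending a measure to its matrix is a bijection from the measures on $\fP$ to the matrices $N$ that satisfy the following conditions for all $p,q \in \{0,1,2\}$:
\begin{enumerate}[label={\rm (E\arabic*)}]
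\item $u_p, v_q \in \{0,-1\}$.
\item $n_{p,q}(n_{p,1}-n_{1,q})=0$.
\item $n_{p,2}(n_{p,q}-n_{1,q}+u_p)=0$ and $n_{2,q}(n_{p,q}-n_{p,1}+v_q)=0$.
\item If $u_p \ne v_q$ then
$\begin{pmatrix} n_{1,1} & n_{1,2} \\ n_{2,1} & n_{2,2} \end{pmatrix}
=\begin{pmatrix} -1 & v_q \\ u_p & 0 \end{pmatrix}$.
\end{enumerate}
\end{maintheorem}

The idea is to work inside the generic poset, and to measure sets defined by inequalities alone, with no incomparability conditions. In one variable these are the intervals $\{x : A<x<B\}$. Together with points they give a basis for the definable functions, which disposes of the linear axiom (c) (\S\ref{s:int}). What remains is Fubini's theorem in two variables, and it is enough to test this on the pairs $x<y$ in a product of two intervals. That calculation gives Theorem~\ref{thm:B} (\S\ref{s:fubini}). Solving the equations gives Theorem~\ref{thm:A} (\S\ref{s:solve}).

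\subsection{Relation to previous work}

The only earlier proof of Theorem~\ref{thm:A} that we know is the one in \cite{Sno}. It solves the linear equations using twins and cuts (\S 4 there), shows that the $\nu_{p,q}$ stabilize, and obtains necessary conditions from 23 equations found by computer (\S 5). It then constructs $\bbB_1(t)$, $\bbC_3$, $\bbC_4$, and $\bbC_8$ by four separate arguments (\S 6). The other measures are reached through a monoid action, Zariski density, and specialization from characteristic~0 (\S 7). Since our equations are sufficient as well as necessary, we need no counterpart of \S\S 6--7, and the equations themselves are derived rather than searched for.

Several ideas are borrowed. Proposition~\ref{prop:param} is a form of \cite[Theorem~4.1]{Sno}, with a shorter proof. Lemma~\ref{lem:stable}, and the plan of proving it by finding a configuration that makes a difference nilpotent, come from \cite[\S 5.2]{Sno}; our configuration is different and avoids an induction. Lemma~\ref{lem:triangle} is related to the reduction to covering pairs in \cite[\S 6.4]{Sno}. Integration against a measure is developed in \cite[\S 3]{HS}, and Proposition~\ref{prop:meas} recasts in that language the presentation by one-point extensions in \cite[Proposition~2.7]{HNS}, which is part of a method due to Nekrasov. For graphs, Burnham-Schmidt and Nekrasov \cite[\S 1.3, \S 1.9]{BN} use sets of common neighbors much as we use intervals. None of these results is assumed below. Our only outside input is the existence of the generic poset.

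\subsection{Notation}

The following conventions are used throughout.
\begin{description}[align=right,labelwidth=2.8cm,leftmargin=!]
\item[$A<B$] $a<b$ for all $a \in A$ and $b \in B$ (true if $A$ or $B$ is empty)
\item[$A \not< B$] The negation of $A<B$
\item[$\Max$, $\Min$] The sets of maximal and minimal elements
\item[$1_X$] The indicator function of a set $X$
\item[{$[\,\cdot\,]$}] 1 if the enclosed statement holds, and 0 if not
\end{description}

\section{Integrals} \label{s:int}

In \S\ref{s:int}, we define integrals on the generic poset, classify them, and identify measures with the integrals that satisfy Fubini's theorem.

\subsection{Basic definitions}

By Fra\"iss\'e's theorem, there is a countable poset $\Omega$, the \defn{generic poset}, such that every finite poset embeds in $\Omega$ and every isomorphism between finite subposets of $\Omega$ extends to an automorphism (see \cite{Mac,Sch}). Let $G=\Aut(\Omega)$, and let $G(P)$ be the pointwise stabilizer of a finite subset $P$. The $G(P)$-orbit of a tuple is determined by the equalities and order relations among its entries and the points of $P$. In particular, $G(P)$ has finitely many orbits on each $\Omega^m$.

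A subset of $\Omega^m$, or a function $\Omega^m \to k$, is \defn{definable} if it is $G(P)$-invariant for some finite $P$. Let $V$ be the space of definable functions on $\Omega$. It is the directed union of the subspaces $V_P$ of $G(P)$-invariant functions. An \defn{integral} is a $G$-invariant linear map $\int \colon V \to k$ such that $\int 1_{\{x\}}=1$ for all $x \in \Omega$. We write $\vol X=\int 1_X$.

If a function on $\Omega^m$ is $G(P)$-invariant, then we may integrate out any one variable, and the result is again $G(P)$-invariant. Iterated integrals therefore make sense. We call the integral \defn{Fubini} if
\[
\iint f(x,y)\,dx\,dy=\iint f(x,y)\,dy\,dx
\]
for every definable function $f$ on $\Omega^2$.

\subsection{Intervals}

For finite subsets $A,B \subset \Omega$, define the \defn{interval}
\[
I(A,B)=\{x \in \Omega : A<x<B\}.
\]
It is empty unless $A<B$, and it equals $I(\Max A, \Min B)$.

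\begin{proposition} \label{prop:param}
The functions $1_{\{x\}}$, for $x \in \Omega$, and $1_{I(A,B)}$, for finite antichains $A<B$, form a basis of $V$. Consequently, integrals correspond bijectively to arrays $(n_{p,q})_{p,q \ge 0}$ of elements of $k$, via
\[
\vol I(A,B)=n_{|\Max A|,\,|\Min B|} \qquad \text{whenever $A<B$.}
\]
\end{proposition}

\begin{proof}
For the first claim, it suffices to show that for each finite $P$ the listed functions with $x \in P$ and $A,B \subset P$ form a basis of $V_P$. Antichains of $P$ correspond to lower sets via $\Max$, and to upper sets via $\Min$. We may thus index the intervals in question by the pairs $A<B$ in which $A$ is a lower set and $B$ an upper set of $P$. These pairs are precisely the ways to adjoin a new point to $P$. Hence they also index the $G(P)$-orbits on $\Omega \setminus P$: the orbit $O(A,B)$ consists of the $x \notin P$ for which $A$ and $B$ are the sets of all points of $P$ below and above $x$. Now
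\[
I(A,B) \setminus P=\bigsqcup_{A' \supset A,\ B' \supset B} O(A',B').
\]
So our functions are obtained by a unitriangular matrix from the indicator functions of the $G(P)$-orbits on $\Omega$, which form a basis of $V_P$.

The group $G$ permutes the resulting basis of $V$. The points form one orbit, and the intervals form one orbit for each value of $(|A|,|B|)$. The second claim follows.
\end{proof}

We call the $n_{p,q}$ the \defn{parameters} of the integral. Reversing the order of $\Omega$ gives a generic poset with the same group and the same integrals, but with transposed parameters. Each statement below therefore has a \defn{dual}.

\subsection{Measures as integrals}

\begin{proposition} \label{prop:meas}
Measures on $\fP$ correspond bijectively to Fubini integrals, via
\begin{equation} \label{eq:corr}
\vol(G(P)x)=\nu(P \to P \cup \{x\}) \qquad \text{for finite $P \subset \Omega$ and $x \in \Omega$.}
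\end{equation}
The integral corresponding to $\nu$ has parameters $\nu_{p,q}$.
\end{proposition}

\begin{proof}
For $P \subset \Omega$ and a finite poset $Q \supset P$, let $X(P,Q)$ be the set of embeddings $\varphi \colon Q \to \Omega$ that are the identity on $P$. It is a single $G(P)$-orbit in $\Omega^{Q \setminus P}$. If $P \subset P' \subset \Omega$, then each $\varphi$ gives an amalgamation $P' \cup \varphi(Q)$. Sorting by its isomorphism class $Q'$, we get
\begin{equation} \label{eq:amalg}
X(P,Q)=\bigsqcup_{Q'} X(P',Q'),
\end{equation}
where an embedding of $Q'$ is identified with its restriction to $Q$.

Let $\nu$ be a measure. Then \eqref{eq:corr} defines a linear form on each $V_P$. These forms are compatible, by axiom (c) and \eqref{eq:amalg} with $Q=P \cup \{x\}$, so they define a linear form on $V$. It gives points volume 1 by (a). It is $G$-invariant since, by (a) and (b), isomorphic embeddings have the same measure. By (b), both iterated integrals of the indicator function of an orbit $G(P)(x,y)$ equal $\nu(P \to P \cup \{x,y\})$. We thus have a Fubini integral.

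Conversely, take a Fubini integral. Consecutive integrations can be interchanged, so the iterated integral of $1_X$, for a definable $X \subset \Omega^m$, is independent of the order of the variables. Call it $\vol X$. Given $P \subset Q$, embed $P$ in $\Omega$ and put $\nu(P \to Q)=\vol X(P,Q)$; by $G$-invariance, the choice of embedding does not matter. Axiom (a) is clear. For (b), integrating $1_{X(P,R)}$ over the coordinates in $R \setminus Q$ gives $\nu(Q \to R) \cdot 1_{X(P,Q)}$. For (c), take volumes in \eqref{eq:amalg}. As a subset of $\Omega^{Q \setminus P}$, the piece indexed by $Q'$ is the product of $X(P',Q') \subset \Omega^{Q' \setminus P'}$ with one singleton for each point of $Q \setminus P$ that is identified with a point of $P'$. Its volume is therefore $\nu(P' \to Q')$. So $\nu$ is a measure, and it satisfies \eqref{eq:corr}.

The two constructions are inverse to each other, because an integral is determined by the volumes of orbits, and a measure by its values on one-point extensions. Finally, if $A<B$ are antichains of sizes $p$ and $q$, then $I(A,B)$ is a single orbit $G(A \cup B)x$, and $(A \cup B \cup \{x\},x) \cong (J_{p,q},\ast)$. Hence $n_{p,q}=\nu_{p,q}$.
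\end{proof}

\section{The Fubini condition} \label{s:fubini}

In \S\ref{s:fubini}, we decide which integrals are Fubini, and so prove Theorem~\ref{thm:B}. Fix an integral, with parameters $n_{p,q}$.

\subsection{Stabilization}

We say that the integral is \defn{stable} if $n_{p,q}=n_{\min(p,2),\min(q,2)}$ for all $p$ and $q$.

\begin{lemma} \label{lem:stable}
A Fubini integral is stable.
\end{lemma}

\begin{proof}
Fix $q \ge 2$ and put $\Delta_p=n_{p,q+1}-n_{p,q}$. By duality, it is enough to show that $\Delta_p=0$ for all $p \ge 0$. Let $1 \le r \le q$. Choose disjoint antichains $A$, $B=\{b_1,\ldots,b_r\}$, and $C=\{c_0,\ldots,c_q\}$ in $\Omega$, with $|A|=p$, among which the only relations are
\[
A<B \cup C, \qquad b_i<c_0, \qquad b_i<c_i \qquad (1 \le i \le r).
\]
For every non-empty $S \subset B$, exactly $|S|+1$ points of $C$ lie above some point of $S$, and so $|\Min(S \cup C)|=q$. For a finite antichain $Z<B \cup C$, let $Y(Z)$ be the set of $y \in I(Z,C)$ such that $y<b_i$ holds for no $i$. By inclusion--exclusion,
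\[
\vol Y(Z)=\sum_{S \subset B} (-1)^{|S|} \vol I(Z,S \cup C)=\Delta_{|Z|}.
\]
We apply the Fubini property to the set
\[
\{(x,y) : x \in I(A,B \cup C),\ y \in Y(\{x\})\}
=\{(x,y) : y \in Y(A),\ x \in I(A,B \cup \{y\})\}.
\]
Integrating first in $y$, the left description gives $n_{p,q}\Delta_1$. On the right, a point $y \in Y(A)$ cannot satisfy $b_i \le y$, since $y$ is below at least three points of $C$ and $b_i$ is below only two. Thus $B \cup \{y\}$ is an antichain of size $r+1$, and integrating first in $x$ gives $n_{p,r+1}\Delta_p$. Hence
\[
n_{p,r+1}\Delta_p=n_{p,q}\Delta_1.
\]
Subtracting the case $r=q-1$ from the case $r=q$ gives $\Delta_p^2=0$.
\end{proof}

\subsection{Triangles}

A \defn{triangle} is a subset of $\Omega^2$ of the form
\begin{equation} \label{eq:triangle}
T=\{(x,y) : x \in I(A,B'),\ y \in I(A',B),\ x<y\},
\end{equation}
where $A$, $A'$, $B$, $B'$ are finite subsets of $\Omega$. Put
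\[
\Phi(T)=\iint 1_T\,dx\,dy, \qquad \Psi(T)=\iint 1_T\,dy\,dx.
\]

\begin{lemma} \label{lem:triangle}
The integral is Fubini if and only if $\Phi(T)=\Psi(T)$ for all non-empty triangles $T$.
\end{lemma}

\begin{proof}
Only the ``if'' direction needs proof. The $G(P)$-orbit of $(x,y)$ is determined by the orbits of $x$ and $y$, and by whether $x=y$, $x<y$, $y<x$, or none of these holds. By Proposition~\ref{prop:param}, the definable functions on $\Omega^2$ are therefore spanned by the functions
\[
f(x)g(y), \qquad f(x)g(y)[x=y], \qquad f(x)g(y)[x<y], \qquad f(x)g(y)[y<x],
\]
where $f$ and $g$ are indicator functions of points or intervals. For any $f,g \in V$, both iterated integrals of the first function are $(\int f)(\int g)$, and both of the second are $\int fg$. The fourth becomes the third on exchanging the variables. If $f$ or $g$ is the indicator function of a point, then the third is a function of $x$ times a function of $y$. Otherwise it is the indicator function of a triangle.
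\end{proof}

\subsection{The volume of a triangle}

Assume now that the integral is stable, and let $T$ be a non-empty triangle as in \eqref{eq:triangle}. Put $P=A \cup A' \cup B \cup B'$. By transitivity, $T$ does not change if we add $A$ to $A'$ and $B$ to $B'$, and then close $A,A'$ downwards and $B,B'$ upwards in $P$. We therefore assume that
\[
A \subset A' \text{ are lower sets of $P$}, \qquad B \subset B' \text{ are upper sets of $P$}.
\]
Since $T$ is non-empty, $A<B'$ and $A'<B$. Let $p$, $p'$, $q$, $q'$ be the sizes of $\Max A$, $\Max A'$, $\Min B$, $\Min B'$, with any size greater than 2 replaced by 2. Thus $q'=1$ exactly when $B'$ has a least element, which we then call $b$. Likewise, when $p'=1$ we write $a$ for the greatest element of $A'$. The calculation rests on the following observation, valid for any $y \in \Omega$:
\begin{equation} \label{eq:least}
\text{$B' \cup \{y\}$ has a least element} \iff \text{$y<B'$, or else $q'=1$ and $b \le y$.}
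\end{equation}
The two alternatives are mutually exclusive.

The fiber of $T$ over $y \in I(A',B)$ is $I(A,B' \cup \{y\})$. By stability, its volume is $n_{p,2}+u_p$ if $B' \cup \{y\}$ has a least element, and $n_{p,2}$ if not. Integrating over $y$ and using \eqref{eq:least}, we get
\begin{equation} \label{eq:Phi}
\Phi(T)=n_{p,2}\,n_{p',q}+u_p \vol I(A',B')+u_p \vol W,
\end{equation}
where $W=\{y \in I(A',B) : b \le y\}$ if $q'=1$, and $W=\emptyset$ otherwise. If $B=B'$ then $W$ is empty. If $B \ne B'$ and $q'=1$, then $b$ does not belong to the upper set $B$, and so $b<B$.

Dually, $\Psi(T)$ is computed by exchanging $A,A'$ with $B,B'$, reversing the order, and transposing the parameters.

\begin{lemma} \label{lem:apart}
If $A' \not< B'$ then $\Phi(T)=\Psi(T)$.
\end{lemma}

\begin{proof}
Here $I(A',B')$ is empty, $A'$ and $B'$ are non-empty, and $B \ne B'$. In particular, $n_{p',q}=n_{2,q}+[p'=1]v_q$. Let $\theta=1$ if $p'=q'=1$ and $b \le a$, and let $\theta=0$ otherwise.

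Suppose $q'=1$. Then $A' \not< b$, so $b \notin W$ and $W=I(A' \cup \{b\},B)$, where $A' \cup \{b\}<B$. By the dual of \eqref{eq:least}, the set $A' \cup \{b\}$ has a greatest element exactly when $\theta=1$. Hence $\vol W=[q'=1]n_{2,q}+\theta v_q$, and this holds trivially if $q' \ne 1$ as well. Now \eqref{eq:Phi} reads
\[
\Phi(T)=n_{p,2}\,n_{2,q}+[p'=1]\,n_{p,2}\,v_q+[q'=1]\,u_p\,n_{2,q}+\theta\,u_p v_q.
\]
Duality exchanges $n_{p,2}$ with $n_{2,q}$, $u_p$ with $v_q$, and $p'$ with $q'$, and it fixes $\theta$. So $\Psi(T)$ is given by the same expression.
\end{proof}

It remains to treat the case $A'<B'$. Put $i=0$ if $A=A'$, and $i=p' \in \{1,2\}$ otherwise. Similarly, put $j=0$ if $B=B'$, and $j=q' \in \{1,2\}$ otherwise.

\begin{lemma} \label{lem:overlap}
If $A'<B'$ then $\Phi(T)-\Psi(T)$ is as follows:
\[
\begin{array}{cl}
\toprule
(i,j) & \Phi(T)-\Psi(T) \\
\midrule
(0,0) & n_{p,q}(n_{p,1}-n_{1,q}) \\
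(0,2) & n_{p,2}(n_{p,q}-n_{1,q}+u_p) \\
(0,1) & n_{p,2}(n_{p,q}-n_{1,q}+u_p)+u_p(1+u_p) \\
(2,0) & -n_{2,q}(n_{p,q}-n_{p,1}+v_q) \\
(1,0) & -n_{2,q}(n_{p,q}-n_{p,1}+v_q)-v_q(1+v_q) \\
\midrule
(1,1) & (u_p-v_q)(n_{1,1}+1) \\
(1,2) & (u_p-v_q)(n_{1,2}-v_q)-v_q(1+v_q) \\
(2,1) & (u_p-v_q)(n_{2,1}-u_p)+u_p(1+u_p) \\
(2,2) & (u_p-v_q)\,n_{2,2} \\
\bottomrule
\end{array}
\]
Every $(p,q,i,j) \in \{0,1,2\}^4$ arises from such a triangle.
\end{lemma}

\begin{proof}
If $j=1$ then $A'<b<B$, so $W=\{b\} \sqcup I(\{b\},B)$ has volume $1+n_{1,q}$. If $j \ne 1$ then $W$ is empty. Thus \eqref{eq:Phi} and its dual give
\begin{align*}
\Phi(T) &= n_{p,2}\,n_{p',q}+u_p\,n_{p',q'}+[j=1]\,u_p(1+n_{1,q}), \\
\Psi(T) &= n_{2,q}\,n_{p,q'}+v_q\,n_{p',q'}+[i=1]\,v_q(1+n_{p,1}).
\end{align*}
Here $p'=p$ if $i=0$ and $p'=i$ otherwise, and similarly for $q'$. Each row follows by subtracting and using $n_{p,1}=n_{p,2}+u_p$ and $n_{1,q}=n_{2,q}+v_q$.

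For the last claim, take antichains $A$, $A_1$, $B_1$, $B$ of sizes $p$, $i$, $j$, $q$, each lying below all the later ones, and put $A'=A \cup A_1$ and $B'=B \cup B_1$. The triangle is non-empty, since a chain $x<y$ can be inserted between $A'$ and $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:param}, stable integrals correspond bijectively to $3 \times 3$ matrices $N$. By Proposition~\ref{prop:meas} and Lemma~\ref{lem:stable}, sending a measure to its matrix is a bijection onto the set of $N$ whose integral is Fubini. By Lemmas~\ref{lem:triangle}, \ref{lem:apart}, and~\ref{lem:overlap}, these are the $N$ for which the nine expressions in Lemma~\ref{lem:overlap} vanish for all $p,q \in \{0,1,2\}$. The vanishing of the first five is equivalent to (E1)--(E3). Given (E1), the vanishing of the last four is equivalent to (E4).
\end{proof}

\section{Solving the equations} \label{s:solve}

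In \S\ref{s:solve}, we show that the solutions of (E1)--(E4) are exactly the matrices in Table~\ref{t:matrix} and their transposes. By Theorem~\ref{thm:B}, this proves Theorem~\ref{thm:A}.

\subsection{The equations in coordinates}

The system (E1)--(E4) is invariant under transposition. Write
\[
N=\begin{pmatrix} z & b & b' \\ a & n_{1,1} & n_{1,2} \\ a' & n_{2,1} & n_{2,2} \end{pmatrix},
\qquad \text{so that} \quad u_0=b-b', \quad v_0=a-a'.
\]
In the presence of (E4), conditions (E2) and (E3) are equivalent to
\begin{gather}
n_{1,2}\,u_1=n_{2,1}\,v_1=0, \label{eq:block} \\
b(b-n_{1,1})=b'(b-n_{1,2})=b'(u_0-u_1)=0, \label{eq:row} \\
a(a-n_{1,1})=a'(a-n_{2,1})=a'(v_0-v_1)=0, \label{eq:col} \\
z(a-b)=b'(z-a+u_0)=a'(z-b+v_0)=0. \label{eq:corner}
\end{gather}
Indeed, the first equation of (E3) reads $n_{1,2}u_1=0$ when $p=1$. When $p=2$ it reads $n_{2,2}(u_2-v_q)=0$, which follows from (E4). The cases $p,q \ge 1$ of (E2) only repeat these equations and their transposes. For $p=0$ and $q \in \{1,2\}$, (E2) and the first equation of (E3) together amount to \eqref{eq:row}. Transposing accounts for \eqref{eq:col} and the rest of \eqref{eq:block}. The case $p=q=0$ is \eqref{eq:corner}.

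\subsection{Proof of Theorem~\ref*{thm:A}}

By (E1), each of the six numbers $u_p$, $v_q$ is $0$ or $-1$. We distinguish three cases, and find all solutions in each. In the first two, (E4) is vacuous.

\medskip
\textit{Case 1: all six are $0$.} This means that $a'=a$, $b'=b$, and the four entries of the lower right block have a common value $s$. Then \eqref{eq:block} holds, \eqref{eq:row} and \eqref{eq:col} say that $a,b \in \{0,s\}$, and \eqref{eq:corner} says that
\[
z(a-b)=b(z-a)=a(z-b)=0.
\]
If $a=b=0$ then $z$ is free, and $N=\bbA(s,z)$. If exactly one of $a$ and $b$ is non-zero, the condition is $z=0$, and $N$ is $\bbB_2(s)$ or its transpose. If both are non-zero, the condition is $z=s$, and $N=\bbB_1(s)$. (The matrices $\bbB_1(0)$ and $\bbB_2(0)$ occur as $\bbA(0,0)$.)

\medskip
\textit{Case 2: all six are $-1$.} Now $a'=a+1$ and $b'=b+1$, and \eqref{eq:block} says that the lower right block is $\left(\begin{smallmatrix} -1 & 0 \\ 0 & 1 \end{smallmatrix}\right)$. Then \eqref{eq:row} and \eqref{eq:col} say that $a,b \in \{0,-1\}$, and \eqref{eq:corner} says that
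\[
z(a-b)=(b+1)(z-a-1)=(a+1)(z-b-1)=0.
\]
If $a=b=-1$ then $z$ is free, and $N=\bbB_5(z)$. If $a \ne b$, the condition is $z=0$, and $N$ is $\bbC_7$ or its transpose. If $a=b=0$, the condition is $z=1$, and $N=\bbC_8$.

\medskip
\textit{Case 3: they are not all equal.} Then $u_p \ne v_q$ for some $p$ and $q$, and after transposing we may assume $(u_p,v_q)=(-1,0)$. By (E4), the lower right block is $\left(\begin{smallmatrix} -1 & 0 \\ -1 & 0 \end{smallmatrix}\right)$. So $u_1=u_2=-1$ and $v_1=v_2=0$, equation \eqref{eq:block} holds, and all that remains of (E4) is the requirement $(u_0,v_0) \ne (0,-1)$. Together with (E1), equations \eqref{eq:row} and \eqref{eq:col} say that
\[
(b,b') \in \{(0,0),\ (0,1),\ (-1,0)\}, \qquad (a,a') \in \{(0,0),\ (-1,-1),\ (-1,0)\}.
\]
The requirement on $(u_0,v_0)$ excludes one of the nine combinations. In each of the other eight, \eqref{eq:corner} either holds for all $z$ or has exactly one solution:
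\[
\begin{array}{llll}
\toprule
& (a,a')=(0,0) & (a,a')=(-1,-1) & (a,a')=(-1,0) \\
\midrule
(b,b')=(0,0) & \text{$z$ free:}\ \ \bbB_3(z) & z=0{:}\ \ \bbC_3 & \text{excluded} \\
(b,b')=(0,1) & z=1{:}\ \ \bbC_6 & z=0{:}\ \ \bbC_5 & z=0{:}\ \ \bbC_4 \\
(b,b')=(-1,0) & z=0{:}\ \ \bbC_1 & z=-1{:}\ \ \bbC_2 & \text{$z$ free:}\ \ \bbB_4(z) \\
\bottomrule
\end{array}
\]

Up to transposition, the three cases produce every matrix in Table~\ref{t:matrix} and no others. This proves Theorem~\ref{thm:A}. \qed

\begin{remark}
The formula in \cite[\S 5.1]{Sno} for a measure in terms of its matrix can also be read off. Let $P \subset \Omega$ be finite and $x \notin P$. Let $A$, $B$, and $C$ be the sets of points of $P$ below, above, and incomparable to $x$. The points of $I(A,B)$ that are neither strictly above nor strictly below any point of $C$ are the points of $G(P)x$ and the twins of $x$, that is, the points of $C$ having the same strict lower and upper sets in $P$ as $x$. If there are $\tau$ twins, then \eqref{eq:corr} and inclusion--exclusion give
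\[
\nu(P \to P \cup \{x\})=-\tau+\sum_{L,R \subset C} (-1)^{|L|+|R|} \vol I(A \cup L,B \cup R).
\]
The pairs $(L,R)$ for which the interval is non-empty are the cuts of \cite{Sno}.
\end{remark}

\end{document}
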